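\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cn}{\mathcal N}
\newcommand{\cf}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\ev}{ev}

\title{The Identifiability of Almost All Sparse Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{phylogenetic network, identifiability, group-based model, toric variety, girth}
\subjclass{92B10, 62R01, 14M25}

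\begin{document}

\begin{abstract}
A phylogenetic network can be inferred from sequence data only if it is determined by its distribution of site patterns. This has been established for networks of level one and for some networks of level two. We prove it for networks of any level under the Cavender-Farris-Neyman (CFN), Jukes-Cantor, and Kimura models, provided that an auxiliary graph on the leaves has girth at least nine. The networks need not be tree-child or planar, and their number of reticulations can be superlinear in the number of leaves. A generic distribution singles out such a network among all binary networks with no more reticulations, up to the position of the root and the order of stacked reticulations. It also determines the edge weights. The hypothesis holds for all but a proportion $O(k/n)$ of the binary networks with $n$ leaves and $k$ reticulations, so almost all networks with $o(n)$ reticulations are identifiable. The proof shows that every competing parameterization of the CFN variety lifts to a toric variety, from which the network can be read off.
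\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. In the \emph{displayed tree model}, each site of a genome chooses one parent at every reticulation and evolves along the resulting tree by a Markov process. The basic statistical question is \emph{identifiability}: does the distribution of states at the leaves determine the network? No method of inference can be consistent without it, and it is a main reason for studying the polynomial invariants of these models.

Most of what is known concerns level-1 networks, whose cycles are disjoint. Their generic identifiability was studied under the Jukes-Cantor (JC) and Kimura (K2P, K3P) models in \cite{GL,HS,GvI}. For the two-state Cavender-Farris-Neyman (CFN) model, Cummings, Gross, Hollering, Martin, and Nometa \cite{CGHMN} used Pfaffians to describe the invariants of a sunlet, that is, a single cycle with pendant leaves. They deduced that sunlets with at least six leaves are identifiable, and asked what happens at higher level. Level-1 networks have since been treated under all equivariant models \cite{CFGHS}, and at all parameter values under JC, K2P, and K3P \cite{BHIM}. The latter paper also separates trees from networks of any level under JC, apart from 2-blobs. At level two, triangle-free strongly tree-child networks are identifiable under JC \cite{EFG}. For a different kind of data, gene tree quartets, there are results on a class of galled tree-child networks of any level \cite{AABR}.

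The usual strategy is to restrict to a few leaves and compare a short list of small networks. At unbounded level there is no such list, because a restriction to four leaves can already be arbitrarily complicated. In this paper we use the local geometry of the whole variety instead.

Our hypothesis is as follows. Let every non-leaf vertex choose one of its outgoing arcs. Following these arcs leads from each vertex to a leaf, so contracting them produces a multigraph on the leaves. We call it a \emph{contact graph}, since it records which lines of descent touch each other. The \emph{contact girth} of a network is the largest girth of any of its contact graphs. For a sunlet it is the number of leaves.

Two features of a network are known to be invisible in these models: the position of the root, and the order in which consecutive, or stacked, reticulations merge their parents \cite{Sul}. Forgetting them gives the \emph{reduced network}. The distribution depends on the numerical parameters only through certain products, which we call the \emph{edge weights}. Our main results are collected in the following theorem.

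\begin{maintheorem}
Fix one of the models CFN, JC, K2P, K3P.
\begin{enumerate}
\item[(a)] Let $\cn$ be a binary network with $k$ reticulations and contact girth at least $9$. For generic parameters on $\cn$, every binary network with at most $k$ reticulations that produces the same distribution has the same reduced network as $\cn$ and the same edge weights.
\item[(b)] Among the binary networks with $n$ labeled leaves and $k$ reticulations, the proportion with contact girth less than $9$ is at most $Ck/n$, where $C$ is an absolute constant.
\end{enumerate}
In particular, if $k=o(n)$, then almost every network is identifiable in the sense of \textup{(a)}.
\end{maintheorem}

The competing network in (a) satisfies no structural assumption, and its parameters need not be generic. The network $\cn$ may have on the order of $n^{6/5}$ reticulations, whereas tree-child networks have at most $n-1$ \cite{CRV} and reticulation-visible networks have at most $3(n-1)$ \cite{BS}. Part (b) also reaches well beyond the range $k=o(\sqrt n)$ in which typical networks are known to be tree-child \cite{YZ}.

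Several ingredients have precedents. Bounding a rank by degenerating to monomials is the tropical method of Draisma \cite{Dra}, applied to level-1 networks in \cite{GKM}; we use it for second derivatives as well as first. Identifiability has been deduced from infinitesimal conditions for secant varieties, for example in \cite{CM}. Large girth was used by Anandkumar and Valluvan \cite{AV} to learn undirected latent graphical models, under correlation decay assumptions that we do not need.

Section~\ref{sec:prelim} introduces reduced networks, the models, and contact graphs. Section~\ref{sec:toric} proves the algebraic form of (a) for the CFN model. Section~\ref{sec:ident} deduces (a) for all four models, gives a consistent estimator, and proves (b). Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

In this section we write the CFN model as a sum over systems of disjoint paths, and give examples of networks with large contact girth.

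\subsection{Phylogenetic Networks}

A (binary) \emph{network} on $[n]=\{1,\dots,n\}$, where $n\ge3$, is a finite directed acyclic graph with one \emph{root} of in-degree $0$ and out-degree $2$, and $n$ labeled \emph{leaves} of in-degree $1$ and out-degree $0$. Every other vertex is either a \emph{tree vertex}, of in-degree $1$ and out-degree $2$, or a \emph{reticulation}, of in-degree $2$ and out-degree $1$. Parallel arcs are allowed. A network with $k$ reticulations has $n-2+k$ tree vertices. Cycles are always undirected, and loops and parallel edges count as cycles of lengths $1$ and $2$.

Contract the outgoing arc of every reticulation of $\cn$. The result is a directed acyclic graph $D$ on the root, the tree vertices, and the leaves. Its arcs correspond to the directed paths of $\cn$ between these vertices whose inner vertices are reticulations.

\begin{definition}
The \emph{reduced network} $G$ of $\cn$ is the undirected graph obtained from $D$ by suppressing the root, together with a partition of the edge ends at each vertex into \emph{sides}. The incoming arcs at a vertex form one side, and each outgoing arc is a side by itself. An \emph{isomorphism} of reduced networks is a graph isomorphism that fixes the leaves and preserves these partitions.
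\end{definition}

Thus a leaf has one side, and every other vertex, called \emph{internal}, has three. A side with $r\ge 2$ ends represents $r-1$ stacked reticulations. If no reticulation is a child of another, then $G$ carries the same information as the usual semi-directed network.

The graph $G$ is connected, has $n-2+k$ internal vertices, and has cycle rank $k$. Its edge set $E$ has $2n-3+2k$ elements. By considering the last vertex of a cycle in a topological order of $D$, we see that
\begin{equation}\label{eq:sink}
\text{every cycle of $G$ uses two ends of some side.}
\end{equation}

\begin{definition}
A \emph{configuration} is a set $J\subseteq E$ that uses at most one end of each side, and uses either $0$ or $2$ ends at each internal vertex. Its \emph{boundary} $\partial J$ is the set of leaves that it touches. The set of configurations is denoted by $\cf$.
\end{definition}

By \eqref{eq:sink}, a configuration is a union of vertex-disjoint paths between leaves. A configuration with exactly one path is a \emph{route}. We identify edge sets with their indicator vectors in $\Qq^E$. For subgraphs, \emph{disjoint} always means vertex-disjoint.

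\subsection{Markov Models on Networks}\label{sec:models}

In the CFN model each vertex $v$ has a state $X_v\in\{\pm1\}$, and the state of the root is uniform. Along an arc $a$ the state changes sign with probability $(1-\theta_a)/2$, where $0<\theta_a<1$. A reticulation inherits along its incoming arc $a$ with probability $\gamma_a\in(0,1)$, and along the other one otherwise. We put $\gamma_a=1$ for all remaining arcs. All these choices are independent. The distribution at the leaves is determined by its Fourier coordinates
\[
q_S=\Ee\Big[\prod_{i\in S}X_i\Big],\qquad S\subseteq[n].
\]
The \emph{weight} $y_e$ of an edge $e\in E$ is the product of $\gamma_a\theta_a$ over the path of $\cn$ that $e$ represents, and likewise for an arc of $D$. We write $y^J=\prod_{e\in J}y_e$. The next formula extends the familiar one for trees \cite{ES}.

\begin{proposition}\label{prop:param}
For every $S\subseteq[n]$,
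\begin{equation}\label{eq:param}
q_S=\sum_{J\in\cf,\ \partial J=S}y^J .
\end{equation}
\end{proposition}

\begin{proof}
Order the vertices of $D$ topologically. Given the states of the earlier vertices, a non-root vertex $v$ has conditional mean $\sum_{e=(u,v)}y_eX_u$. Starting from $\prod_{i\in S}X_i$, repeatedly replace the last variable by its conditional mean and use $X_u^2=1$. Finally, use that the root has mean zero.

The surviving terms are indexed by the following sets of arcs of $D$. A leaf has one incoming arc if it is in $S$, and none otherwise. A tree vertex has one incoming arc if it has exactly one outgoing arc, and none otherwise. The root has $0$ or $2$ outgoing arcs. These are the configurations with boundary $S$.
\end{proof}

Formula \eqref{eq:param} defines a polynomial map $\varphi_G:\Cc^E\to\Cc^{2^n}$. The \emph{CFN variety} $\VV_G$ is the Zariski closure of its image. It is irreducible, of dimension at most $|E|$.

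In the K3P model the states form the group $(\Zz/2\Zz)^2$, the root is uniform, and transition probabilities depend only on the difference of the two states. Each arc has an eigenvalue $\theta_a^\chi\in(0,1)$ for each of the three nontrivial characters $\chi$. The K2P model sets two of these equal, and the JC model sets all three equal. In each case the variables $\chi(X_v)$ follow the CFN model with parameters $\theta^\chi_a$ and $\gamma_a$. The \emph{edge weights} of these models are the three resulting vectors $y^\chi$. A property holds for \emph{generic} parameters if it holds outside the zero set of a nonzero polynomial.

\subsection{Contact Graphs}

Choose one outgoing arc at every non-leaf vertex of $\cn$ and call it \emph{main}. The other arcs are \emph{links}. The main arcs form $n$ disjoint trees that cover all vertices, each directed towards one leaf. We call these trees \emph{basins}.

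\begin{definition}
The \emph{contact graph} $H$ of this choice is the multigraph on $[n]$ obtained by contracting the basins. Its edges are the $n-1+k$ links. The \emph{contact girth} of $\cn$ is the maximum girth of $H$ over all choices of main arcs.
\end{definition}

\begin{proposition}\label{prop:examples}
A network has contact girth at least $9$ in each of the following cases.
\begin{enumerate}
\item[(a)] Every cycle contains at least nine vertices that are tails of cut arcs.
\item[(b)] Every vertex has a directed path of length at most $d$ to a leaf, and every cycle has length greater than $8(2d+1)$.
\end{enumerate}
Moreover, every connected simple graph on $[n]$ is a contact graph of some network.
\end{proposition}

\begin{proof}
A cycle of length $r$ in $H$ lifts to a cycle of $\cn$ that passes once through each of $r$ basins. In case (a), choose a cut arc as the main arc wherever possible. The nine vertices of a cycle then lie in nine different basins. In case (b), choose main arcs along shortest directed paths to the leaves. Each basin has diameter at most $2d$, so the lifted cycle has length at most $r(2d+1)$.

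For the last statement, order the vertices of the graph so that each one after the first has an earlier neighbor. Start from the rooted tree on the first two. Attach each later leaf by a link to the pendant arc of an earlier neighbor. For every remaining edge $ij$, add a link from a new vertex on the pendant arc of $i$ to a new vertex on the pendant arc of $j$.
\end{proof}

\begin{example}
Take any network and any set of its arcs that contains no cycle. Attaching nine new leaves along each of the other arcs gives a network as in (a). Hence the hypothesis forbids no cycle-free local pattern. For instance, it allows stacks and vertices with two reticulate children.

For infinitely many $n$ there are connected graphs of girth $12$ with $n$ vertices and at least $(n/2)^{6/5}$ edges \cite{Ben}. They give networks of contact girth at least $12$ with more than $(n/2)^{6/5}-n$ reticulations.
\end{example}

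\section{The Toric Structure of CFN Network Varieties}\label{sec:toric}

Throughout this section $\cn$ is a network on $[n]$ with $k$ reticulations and reduced network $G$. We fix a choice of main arcs whose contact graph $H$ has girth at least $9$. A \emph{competitor} is the reduced network $G'$ of any network on $[n]$ with $k'\le k$ reticulations. Its edges and configurations are denoted by $E'$ and $\cf'$.

\begin{theorem}\label{thm:main}
With these assumptions, the following hold.
\begin{enumerate}
\item[(a)] $\dim\VV_G=2n-3+2k$.
\item[(b)] If $G'$ is a competitor and $\VV_G\subseteq\VV_{G'}$, then there is a unique isomorphism $G\to G'$.
\item[(c)] There is a nonempty Zariski open set $\Omega\subseteq\Cc^E$ with the following property. If $y\in\Omega$ and $\varphi_G(y)\in\VV_{G'}$ for a competitor $G'$, then $G'\cong G$. If moreover $\varphi_G(y)=\varphi_{G'}(y')$, then the entries of $y$ and $y'$ on corresponding edges agree up to sign.
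\end{enumerate}
\end{theorem}

By \eqref{eq:param}, the map $\varphi_G$ is the monomial map $y\mapsto(y^J)_{J\in\cf}$ followed by a linear projection. We first show that, at a generic point, this projection is injective on the span of the monomial map and its first and second derivatives. A competing parameterization satisfies many differential equations of order two. Injectivity transfers these equations to its lift through the monomial map, and they force the lift to be polynomial. Taking leading monomials then gives a linear map $\cf\to\cf'$, which we show comes from an isomorphism.

\begin{example}
For a sunlet with $n\ge9$ leaves, rooted on its cycle, take the pendant arcs to be main. Then $H$ is an $n$-cycle. An even set $S$ is the boundary of two complementary sets of edges of $H$, so $q_S$ has at most two terms. When all cycle edges have the same small weight, a term that uses at most four of them dominates the other term. In the limit, therefore, the projection retains all these short monomials. We will show in general that the monomials retained in this way control everything up to order two.
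\end{example}

\subsection{Routes and Tripods}

We transfer the choice of main arcs to $G$. The edge through the suppressed root is a link. Every other edge is main or a link according to the first arc of the path that it represents. The main edges again form $n$ trees, which we still call basins, and contracting them gives $H$. The links of a cycle of $G$ form a closed trail in $H$, so
\begin{equation}\label{eq:forest}
\text{every subgraph of $G$ with at most eight links is a forest.}
\end{equation}

Let $\sigma_v$ be the path of main edges from a vertex $v$ to the leaf of its basin. For a link $e=uv$, the path
\[
P_e=\sigma_u+e+\sigma_v
\]
is a route, because the main edge leaving an internal vertex is a side by itself. Let $c(u)$ be the link leaving an internal vertex $u$. For a main edge $e$ leaving $u$, put $P_e=P_{c(u)}$. Then for every edge $e$, the route $P_e$ contains $e$ and has one link.

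Let $u$ be internal and let $a$ be an edge in its incoming side. The links of $P_a$ and $P_{c(u)}$ are distinct, and $H$ is simple, so these routes meet exactly in $\sigma_u$. Their union consists of three paths, its \emph{legs}, which leave $u$ through its three sides and end at three leaves. We call this union a \emph{tripod} at $u$. It has two links and lies in three basins. The sum of any two legs is a route, which we call a route of the tripod.

We will use two immediate consequences of this construction. If $u$ is an internal end of an edge $e$, then $P_e$ is a route of some tripod at $u$. Also, any two edges in different sides at $u$ lie on a common route.

\begin{lemma}\label{lem:span}
For every $e\in E$, the vector $2e$ is an integer combination of routes. The reduced network $G$ has no nontrivial automorphism.
\end{lemma}

\begin{proof}
Twice a leg of a tripod is the sum of two of its routes minus the third. This applies to $2\sigma_u$ for every internal $u$, and $\sigma_u=0$ for a leaf. A main edge from $u$ to $v$ equals $\sigma_u-\sigma_v$, and a link $e=uv$ equals $P_e-\sigma_u-\sigma_v$. This proves the first claim.

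By \eqref{eq:forest}, $G$ is simple, so a nontrivial automorphism moves a vertex. The last moved vertex in a topological order is internal, and its two children are fixed. That vertex, its image, and the two children form a $4$-cycle, contrary to \eqref{eq:forest}.
\end{proof}

\subsection{Quadratic Functions on Configurations}

Call a configuration \emph{tight} if it has strictly fewer links than every other configuration with the same boundary.

\begin{lemma}\label{lem:tight}
A configuration is tight if it has at most four links, or if its links lie in a subtree of $H$ of diameter at most four.
\end{lemma}

\begin{proof}
Let $U$ be its set of links, and let $U'$ be the set of links of another configuration with the same boundary. The symmetric difference of the two configurations is nonempty and has all degrees even. The basins are trees, so $U\triangle U'$ is nonempty and has all degrees even in $H$. It is therefore an edge-disjoint union of cycles. It suffices to show that $|Z\setminus U|>|Z\cap U|$ for every cycle $Z$ of $H$.

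This is clear if $|U|\le4$. Suppose that $U$ lies in a tree $T$ of diameter at most four, and that $Z$ has an edge in $T$. Then $Z$ alternates between $j\geq1$ paths in $T$ and $j$ paths with no edge in $T$. Each path of the first kind has length at most four. Each path of the second kind can be completed to a closed trail by at most four edges of $T$, so it has length at least five.
\end{proof}

\begin{proposition}\label{prop:interp}
A polynomial of degree at most two on $\Cc^E$ that vanishes on all tight configurations vanishes on $\cf$.
\end{proposition}

\begin{proof}
The empty configuration is tight, so the polynomial has the form $g(x)=\ell(x)+B(x,x)$, with $\ell$ linear and $B$ symmetric bilinear. Expanding $g(K+K')$ gives
\begin{equation}\label{eq:B}
B(K,K')=0\quad\text{whenever $K$, $K'$, and $K+K'$ are tight configurations.}
\end{equation}

We first cut routes into short pieces. Let $R$ be a route whose links, in order, are $e_1,\dots,e_r$. Removing them leaves $r+1$ subpaths, possibly single vertices, each in one basin. We call these the \emph{visits} of $R$. For a nonempty interval $I\subseteq\{1,\dots,r\}$ with $|I|\le4$, take the part of $R$ from the first to the last link indexed by $I$, and extend each end $v$ by $\sigma_v$. The $|I|+1$ basins involved are distinct, so the result is a route $R_I$. It is tight by Lemma~\ref{lem:tight}.

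The \emph{atoms} of $R$ are the vectors
\[
R_{\{i\}}\quad(1\le i\le r),\qquad R_{\{i,i+1\}}-R_{\{i\}}-R_{\{i+1\}}\quad(1\le i<r).
\]
Their \emph{intervals} are $\{i\}$ and $\{i,i+1\}$, respectively. The visits of an atom are the two or three visits of $R$ next to the links in its interval, and its basins are the basins of those visits. If the visit between $e_i$ and $e_{i+1}$ has ends $u$ and $v$, then the atom with interval $\{i,i+1\}$ equals that visit minus $\sigma_u+\sigma_v$. It follows that $R$ is the sum of all its atoms, and that $R_I$ is the sum of those whose intervals lie in $I$.

Now let $J\in\cf$, and let $\alpha,\beta$ range over the atoms of all its routes. Then
\begin{equation}\label{eq:expand}
g(J)=\sum_\alpha\ell(\alpha)+\sum_{\alpha,\beta}B(\alpha,\beta).
\end{equation}
We divide the ordered pairs $(\alpha,\beta)$ into three classes.

\emph{Pairs with no common basin.} An atom is a combination of routes that lie in its basins and have at most two links. Hence $B(\alpha,\beta)=0$ by \eqref{eq:B} and Lemma~\ref{lem:tight}.

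\emph{Pairs with a common basin but no common visit.} Such atoms have no common link. Their links form edge-disjoint paths of length at most two in $H$, so they have exactly one common basin. The pair thus determines an ordered pair $(p,p')$ of distinct visits to one basin, where $p$ is a visit of $\alpha$ and $p'$ is a visit of $\beta$.

Fix any two distinct visits $p,p'$ to the same basin. Let $K$ be the route $R_I$, where $R$ is the route containing $p$ and $I$ indexes the two links on each side of $p$, as far as they exist. Define $K'$ from $p'$ in the same way. A link common to $K$ and $K'$ would put $p$ and $p'$ at most three links apart on one route, giving a short closed trail in $H$. A second common basin would give a cycle of length at most four. Thus $K$ and $K'$ share only the basin of $p$ and $p'$, where they consist of the disjoint paths $p$ and $p'$.

So $K+K'$ is a configuration, and its links form a tree of diameter at most four. By \eqref{eq:B} and Lemma~\ref{lem:tight}, $B(K,K')=0$. Expand $K$ and $K'$ into atoms and discard the pairs with no common basin. What remains is exactly the set of pairs that determine $(p,p')$. Hence the second class contributes zero to \eqref{eq:expand}.

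\emph{Pairs with a common visit.} Such atoms belong to the same route $R$, and the union of their intervals is an interval of size at most four. For each such interval $I$, let $b_R(I)$ be the sum of $B(\alpha,\beta)$ over the pairs of this class whose intervals have union $I$, plus $\ell(\alpha)$ if there is an atom $\alpha$ with interval $I$. We have shown that
\[
g(J)=\sum_{R}\ \sum_{|I|\le4}b_R(I).
\]
Applied to the tight route $R_I$, the same formula gives $0=\sum_{I'\subseteq I}b_R(I')$. By induction on $|I|$, every $b_R(I)$ is zero. Therefore $g(J)=0$.
\end{proof}

Let $Q$ be the space of functions $\cf\to\Cc$ given by polynomials of degree at most two. For $y\in\Cc^E$ define the linear map
\[
\ev_y:Q\to\Cc^{2^n},\qquad \ev_y(g)_S=\sum_{\partial J=S}g(J)\,y^J.
\]

\begin{corollary}\label{cor:inj}
The set $\Omega_0$ of points $y\in(\Cc^*)^E$ at which $\ev_y$ is injective is nonempty and Zariski open. The differential of $\varphi_G$ is injective at every point of $\Omega_0$.
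\end{corollary}

\begin{proof}
By Proposition~\ref{prop:interp}, there are tight configurations $J_1,\dots,J_r$ for which $g\mapsto(g(J_i))_i$ is an isomorphism $Q\to\Cc^r$. Let $J_i$ have $d_i$ links, and let $y(t)$ equal $t$ on links and $1$ on main edges. Tightness gives
\[
\lim_{t\to0}t^{-d_i}\ev_{y(t)}(g)_{\partial J_i}=g(J_i).
\]
Hence some $r\times r$ minor of $\ev_y$ is a nonzero polynomial in $y$.

The vector $y_e\,\partial\varphi_G/\partial y_e$ is the image under $\ev_y$ of the coordinate function $x_e$. These functions are linearly independent on $\cf$ by Lemma~\ref{lem:span}, which proves the second claim.
\end{proof}

\subsection{Lifting a Competing Parameterization}

\begin{proposition}\label{prop:lift}
Let $G'$ be a competitor, let $W\subseteq\Cc^{E'}$ be an open polydisc with coordinates $z$, and let $\Phi:W\to\Omega_0$ be a holomorphic map with $\varphi_G\circ\Phi=\varphi_{G'}$. Then, for every $J\in\cf$, the function $m_J(z)=\Phi(z)^J$ is a linear combination of monomials $z^{K}$ with $K\in\cf'$ and $\partial K=\partial J$.
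\end{proposition}

\begin{proof}
Put $\delta_a=z_a\,\partial/\partial z_a$ for $a\in E'$. For a polynomial $h$ in variables $x_a$, $a\in E'$, we have $h(\delta)z^K=h(K)z^K$.

Write $m_J=\exp(\sum_{e\in J}\lambda_e)$, where $\lambda_e$ is a holomorphic logarithm of $\Phi_e$. Then
\[
\frac{\delta_am_J}{m_J}=\sum_{e\in J}\delta_a\lambda_e,\qquad
\frac{\delta_a\delta_bm_J}{m_J}=\sum_{e\in J}\delta_a\delta_b\lambda_e+\Big(\sum_{e\in J}\delta_a\lambda_e\Big)\Big(\sum_{e\in J}\delta_b\lambda_e\Big).
\]
So if $\deg h\le2$ and $z\in W$ is fixed, the function $g_h(J)=(h(\delta)m_J)(z)/m_J(z)$ belongs to $Q$. Applying $h(\delta)$ to the identity $\varphi_G\circ\Phi=\varphi_{G'}$ gives
\begin{equation}\label{eq:transfer}
\ev_{\Phi(z)}(g_h)_S=\sum_{K\in\cf',\ \partial K=S}h(K)z^K.
\end{equation}
If $h$ vanishes on $\cf'$, the right side is zero. Since $\ev_{\Phi(z)}$ is injective, we conclude that $h(\delta)m_J=0$ for all $J\in\cf$.

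For a side $s$ or a vertex $v$ of $G'$, let $x_s$ or $x_v$ be the sum of the variables over its edge ends. The polynomials
\[
x_a(x_a-1),\qquad x_s(x_s-1),\qquad x_v(x_v-2)\quad(v\text{ internal})
\]
vanish on $\cf'$. The first family gives $\partial^2m_J/\partial z_a^2=0$ for all $a$, so $m_J$ is a linear combination of squarefree monomials $z^K$. The other two families show that each $K$ that occurs is a configuration.

Finally, take $h=x_i$ for a leaf $i$. The right side of \eqref{eq:transfer} is $\varphi_{G'}(z)_S$ if $i\in S$, and zero otherwise. This vector is also the image under $\ev_{\Phi(z)}$ of the indicator function of the event $i\in\partial J$, which is linear in $J$. By injectivity, $h(\delta)m_J$ equals $m_J$ if $i\in\partial J$ and is zero otherwise. Thus $\partial K=\partial J$ for each $K$ that occurs in $m_J$.
\end{proof}

\subsection{Proof of the Main Theorem}

The remaining ingredient is combinatorial.

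\begin{proposition}\label{prop:rigid}
Let $G'$ be a competitor. Let $\iota:\Qq^E\to\Qq^{E'}$ be a linear map such that $\iota J\in\cf'$ and $\partial(\iota J)=\partial J$ for all $J\in\cf$. Then $\iota$ is induced by an isomorphism $G\to G'$.
\end{proposition}

\begin{proof}
The map $\iota$ sends each route to a route with the same ends. It sends disjoint routes to disjoint routes, because the sum of their images is a configuration.

\emph{Step 1: for each link $e$, the route $\iota P_e$ has an edge that lies in $\iota P_f$ for no other link $f$.}
Let $e$ join $i$ and $j$ in $H$. Let $A_i$ consist of the leaf $i$ and the vertices of all routes $\iota P_f$, where $f\ne e$ is a link incident with $i$ in $H$. Define $A_j$ in the same way. Links with no common end in $H$ have disjoint routes. Since $H$ is simple and has no triangles, $A_i\cap A_j=\varnothing$.

The route $\iota P_e$ runs from $i$ to $j$, so it has an edge with exactly one end in $A_i$. This edge is not in $\iota P_f$ if $f\neq e$ is incident with $i$ or $j$. For every other link $f$, the route $\iota P_f$ is disjoint from $\iota P_e$. We call this edge the \emph{private edge} of $e$.

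The edge sets of $G'$ with even degree at all internal vertices form a vector space $\mathcal Z$ over $\mathbb F_2$ of dimension $k'+n-1$. The $k+n-1$ routes $\iota P_e$, for links $e$, lie in $\mathcal Z$, and their private edges show that they are independent. Hence $k'=k$, and these routes are a basis of $\mathcal Z$.

\emph{Step 2: the images of the three routes of a tripod form a tree with one branch vertex.}
Let $\Delta\in\mathcal Z$ be the sum of the three images modulo $2$. Write $\Delta=\sum_{e\in U}\iota P_e$ in $\mathcal Z$, for a set $U$ of links. Every leaf has even degree in $\Delta$, so $U$ has all degrees even in $H$.

If $e\in U$, then the private edge of $e$ lies in $\Delta$. Thus $P_e$ meets the tripod, and $e$ is incident with one of its three basins. A cycle all of whose edges are incident with three given vertices has length at most six. So $U$ contains no cycle, and therefore $U=\varnothing$ and $\Delta=0$.

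Each edge of the union of the three images now lies in exactly two of them. Any two edges of the union at a vertex therefore lie on a common route, and so use different sides. By \eqref{eq:sink}, the union has no cycle. It is a tree whose vertices of degree one are the three leaves of the tripod, so it has a single branch vertex, which is internal.

In both trees, a leg is half of the sum of two routes minus the third. Hence $\iota$ maps each leg to the leg ending at the same leaf. For a tripod at $u$, let $w(u)$ be the branch vertex of the image. It is the internal end of the path $\iota\sigma_u$, so it does not depend on the tripod. Put $w(i)=i$ for each leaf $i$.

\emph{Step 3: $w$ is a bijection on vertices.}
We claim that
\begin{equation}\label{eq:avoid}
\text{if a route $K$ has at most two links and avoids an internal vertex $t$, then $w(t)\notin\iota K$.}
\end{equation}
Indeed, the union of $K$ and a tripod at $t$ is a forest by \eqref{eq:forest}. So $K$ meets at most one leg. The other two legs form a route disjoint from $K$, whose image contains $w(t)$. This proves the claim.

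If $u\ne t$ are internal, then some route $K$ of a tripod at $u$ avoids $t$. We have $w(u)\in\iota K$, so $w(u)\ne w(t)$. Thus $w$ is injective. It is bijective because $k'=k$.

\emph{Step 4: $\iota$ maps edges to edges.}
Let $e=uv$, and write $P_e=L_u+e+L_v$, where $L_u$ and $L_v$ are the paths that remain after deleting $e$. If $u$ is internal, then $L_u$ is a leg of a tripod at $u$ that has $P_e$ as a route. By Step 2, $\iota L_u$ is the initial segment of $\iota P_e$ that ends at $w(u)$. This also holds if $u$ is a leaf, with a segment of length zero. Similarly, $\iota L_v$ is the final segment that starts at $w(v)$.

These segments are disjoint. This is clear if $u$ or $v$ is a leaf. If both are internal, then the route of the tripod at $u$ that avoids $e$ contains $L_u$ and avoids $v$. So $w(v)\notin\iota L_u$ by \eqref{eq:avoid}. In all cases, it follows that $\iota e$ is a path from $w(u)$ to $w(v)$.

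This holds for every edge. Hence the path $\iota P_e=\sum_{f\in P_e}\iota f$ is the concatenation of the paths $\iota f$, and its points of concatenation are the images under $w$ of the vertices of $P_e$. An inner vertex of $\iota e$ is not one of those points, so by Step 3 it would be $w(t)$ for an internal vertex $t\notin P_e$. This contradicts \eqref{eq:avoid}. Thus $\iota e$ is a single edge.

Since $G$ is simple and $|E|=|E'|$, the maps $w$ and $\iota$ form a graph isomorphism. Edges in different sides at an internal vertex $u$ lie on a common route, so their images are in different sides at $w(u)$. Both vertices have exactly three sides, so the sides correspond.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Corollary~\ref{cor:inj}. There are finitely many competitors. Let $\Omega$ be the set of $y\in\Omega_0$ such that $\varphi_G(y)$ is a smooth point of $\VV_G$ and lies outside $\VV_{G'}$ for every competitor with $\VV_G\not\subseteq\VV_{G'}$. This set is Zariski open, and it is nonempty because $\VV_G$ is irreducible.

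Let $G'$ be a competitor with $\VV_G\subseteq\VV_{G'}$. Then $\dim\VV_{G'}\le|E'|\le|E|=\dim\VV_G$, so the two varieties are equal. Both $\varphi_G(\Omega)$ and the image of $\varphi_{G'}$ contain dense open subsets of this variety. Hence there are $y\in\Omega$ and $y'\in\Cc^{E'}$ with $\varphi_G(y)=\varphi_{G'}(y')$. Take any such pair. To prove (b) and (c), it suffices to find an isomorphism under which $y$ and $y'$ agree up to sign; uniqueness follows from Lemma~\ref{lem:span}.

By Corollary~\ref{cor:inj} and smoothness, $\varphi_G$ maps a neighborhood of $y$ biholomorphically onto a neighborhood of $\varphi_G(y)$ in $\VV_G$. Composing its inverse with $\varphi_{G'}$ gives a holomorphic map $\Phi:W\to\Omega_0$ on a polydisc around $y'$, with $\Phi(y')=y$ and $\varphi_G\circ\Phi=\varphi_{G'}$. By Proposition~\ref{prop:lift}, the functions $m_J=\Phi^J$ are nonzero polynomials.

Let $\iota_+J$ and $\iota_-J$ be the lexicographically largest and smallest exponents in $m_J$. They are configurations with boundary $\partial J$. An integer relation $\sum_Ja_JJ=0$ gives $\prod_Jm_J^{a_J}=1$, and hence $\sum_Ja_J\,\iota_\pm J=0$. Since $\cf$ spans $\Qq^E$, both $\iota_+$ and $\iota_-$ extend to linear maps $\Qq^E\to\Qq^{E'}$. By Proposition~\ref{prop:rigid} they are induced by isomorphisms $G\to G'$. By Lemma~\ref{lem:span} they are equal to the same map $\iota$.

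Thus each $m_J$ is a constant multiple of $z^{\iota J}$. Comparing coefficients in $\varphi_G\circ\Phi=\varphi_{G'}$ shows that all the constants are $1$. At $z=y'$ we obtain $y^J=(y')^{\iota J}$ for every $J\in\cf$. By Lemma~\ref{lem:span}, $y_e^2=(y'_{\iota e})^2$ for every edge $e$.
\end{proof}

\section{Identifying Phylogenetic Networks from Sequence Data}\label{sec:ident}

We now prove the two parts of the theorem in the introduction.

\subsection{Identifiability and Consistency}

\begin{theorem}\label{thm:ident}
Let $\cn$ have $k$ reticulations and contact girth at least $9$. Let $p$ be its distribution under the CFN, JC, K2P, or K3P model, with generic parameters. If a network $\cn'$ with at most $k$ reticulations has $p$ in the closure of its model, then $\cn$ and $\cn'$ have isomorphic reduced networks. If $p$ is produced by parameters on $\cn'$, then the edge weights agree as well.
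\end{theorem}

\begin{proof}
For each nontrivial character $\chi$, applying $\chi$ at all leaves is a linear map that sends $p$ to the CFN distribution with weights $y^\chi$. Every edge of $G$ represents a path containing an arc that leaves a tree vertex or the root, and that arc occurs in the path of no other edge. Hence the map from the parameters to $y^\chi$ has Zariski dense image, and generically $y^\chi\in\Omega$ for every $\chi$.

Now apply Theorem~\ref{thm:main}(c). The isomorphism is unique, so it is the same for all characters. The weights are positive, so there is no ambiguity of sign.
\end{proof}

Since the competing networks are arbitrary, we obtain an estimator that uses neither the value of $k$ nor the girth hypothesis.

\begin{corollary}
In the setting of Theorem~\ref{thm:ident}, let $\hat p_M$ be the empirical distribution of $M$ independent sites. Among all networks whose model comes within distance $M^{-1/3}$ of $\hat p_M$, select one with the fewest reticulations. Almost surely, for all large $M$, the selected network exists and has the same reduced network as $\cn$.
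\end{corollary}

\begin{proof}
By Hoeffding's inequality and the Borel-Cantelli lemma, almost surely $\|\hat p_M-p\|<M^{-1/3}$ for all large $M$. Then $\cn$ is a candidate, so the selected network has at most $k$ reticulations. There are finitely many such networks. By Theorem~\ref{thm:ident}, each one with a different reduced network has a model at positive distance from $p$.
\end{proof}

\subsection{Almost All Networks}

Networks are counted up to isomorphisms that fix the leaf labels.

\begin{theorem}\label{thm:random}
There is a constant $C$ such that, for all $n$ and $k$, the proportion of networks on $[n]$ with $k$ reticulations that have contact girth less than $9$ is at most $Ck/n$. The same holds if parallel arcs are forbidden.
\end{theorem}

\begin{proof}
We may assume $1\le k\le n/50$. A \emph{twig} is an arc whose head is a leaf or a vertex with two leaf children. Twigs are cut arcs. Call a vertex \emph{sampled} if it is the tail of a twig, and call a network \emph{bad} if it has a cycle with at most eight sampled vertices. By Proposition~\ref{prop:examples}(a), it suffices to bound the proportion of bad networks. Networks with parallel arcs are bad, so excluding them can only lower this proportion.

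Let $a_m$ be the number of networks on $[m]$ with $k$ reticulations. A network on $[m+1]$ has at least $m+1-k$ leaves whose parent is not a reticulation. Such a leaf can be deleted and its parent suppressed. It can be put back on one of $2m-2+3k$ arcs or above the root. Hence $(m+1-k)a_{m+1}\le(m+1)(2m+3k)a_m$. For $m\ge n$ this gives $a_{m+1}\le2.11(m+1)a_m$, and so
\begin{equation}\label{eq:growth}
a_{n+j}\le2.11^{\,j}\,\frac{(n+j)!}{n!}\,a_n\qquad(j\ge0).
\end{equation}

In each bad network on $[n]$, fix a cycle with at most eight sampled vertices. Also fix a vertex $r$ at which both arcs of this cycle are incoming, and one of these two arcs, $e=(u,r)$. Let $b_L$ be the number of bad networks whose fixed cycle has length $L\ge2$. We modify such a network in two steps.
\begin{enumerate}
\item Along each of the $L-1$ other arcs of the cycle, insert a possibly empty sequence of new tree vertices, each carrying a twig with one or two new leaves. Use $j$ new leaves in all. Give them distinct labels from $[n+j]$, and relabel the old leaves in their original order.
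\item Detach $e$ from $r$ and suppress $r$. Then attach $e$ to a new vertex on the pendant arc of any leaf.
\end{enumerate}
The result is a network on $[n+j]$ with $k$ reticulations. The second step can be done in at least $n$ ways. The first can be done in $w_j\,(n+j)!/n!$ ways, where
\[
\sum_{j\ge0}w_jx^j=(1-x-x^2/2)^{-(L-1)}.
\]

We bound the number of ways to reverse the construction. There are at most $2k$ choices for $e$. This choice determines the leaf used in the second step, and the intermediate graph in which $e$ is detached. In that graph, the rest of the cycle is a non-backtracking walk from $u$ whose last arc is the one on which $r$ was suppressed. There are at most $L+j$ choices for its length, and at most two continuations at each step.

A walk can go down a twig only in its last two steps. Before those steps, the continuation is therefore forced at every sampled vertex, and in particular at every new vertex. Only $L-1$ steps start at old vertices. So, given its length, the walk is encoded by at most $L+1$ binary choices.

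The walk determines the network after the first step, together with its cycle. The new vertices on this cycle are its sampled vertices, with at most eight exceptions. They can be specified in at most $(L+j+1)^8$ ways. This recovers the original network and all the choices made. Together with \eqref{eq:growth}, the count gives
\[
n\,w_j\,b_L\le 2k\cdot2^{L+1}(L+j+1)^9\,2.11^{\,j}\,a_n.
\]
Multiply by $x^j$ with $x=0.45$ and sum over $j$. Since $(1-x-x^2/2)^{-1}>2.2$ and $2.11x<0.95$, we obtain
\[
\frac{b_L}{a_n}\le\frac{k}{n}\cdot 8.8\Big(\frac{10}{11}\Big)^{L}\sum_{j\ge0}(L+j+1)^9\,0.95^{\,j}.
\]
The sum of the right side over $L$ is a constant multiple of $k/n$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that large level is not in itself an obstacle to identifiability. A network of contact girth at least nine is generically the unique explanation of its site pattern distribution with the fewest reticulations, up to rooting and stacks. Almost all networks with $o(n)$ reticulations satisfy this hypothesis. The bound on the competitor's reticulations cannot be dropped, since inserting a pair of parallel arcs into an arc leaves the model unchanged.

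Some hypothesis on $\cn$ is also necessary. Under CFN there are only $2^{n-1}-1$ nonconstant Fourier coordinates, so the edge weights cannot be identified when $k$ is too large. Moreover, sunlets with five leaves are not identifiable under CFN \cite{CGHMN}. The smallest constant that can replace nine in Theorem~\ref{thm:main} therefore lies between six and nine, and we have not determined it. For networks with shorter cycles, the results of \cite{GvI,CFGHS,BHIM,EFG} at levels one and two give information that ours do not.

Two further problems remain. The first is to treat the general Markov model, where the monomial map used here is no longer available. The second is computational. Theorem~\ref{thm:main}(b) guarantees that every non-isomorphic competitor has an invariant that does not vanish on $\VV_G$, but the proof does not construct one, and our estimator is an exhaustive search. Explicit invariants for these networks, like the minors found for sunlets in \cite{CGHMN}, would be a natural route to an efficient algorithm.

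\end{document}
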